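\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A PBW type filtration for $\widehat{\so}_N$]
{A PBW type filtration on the vacuum $\widehat{\so}_N$ modules}
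\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integrable vacuum modules of $\widehat{\so}_N$, $N\ge5$,
with the PBW type filtration in which the subalgebra $\so_{N-4}$ has degree
two and its orthogonal complement has degree one. For every $N$ and every
level we prove that the associated graded module is defined by the
integrability relations alone, and that it embeds into a tensor power of the
level one module. We also derive a fermionic formula for its bigraded
character.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a complex vector space of dimension $N\ge5$ with a non-degenerate
symmetric form $(~,~)$, and let $\g=\so(V)=\wedge^2V$. For a positive integer
$k$, let $L_k$ be the irreducible level $k$ vacuum module of $\widehat\g$,
with highest weight vector $v$. We write $x[n]=x\otimes t^n$ and
$x(z)=\sum_{n\in\Z}x[n]z^{-n-1}$. By a {\it long root vector} we mean an
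element $x=y\wedge y'$, where $y,y'$ span an isotropic plane. Such an element
satisfies
\begin{equation}\label{int}
x(z)^{k+1}=0
\end{equation}
on $L_k$, and these relations cut $L_k$ out of the induced vacuum module
(see \cite{LL}). In this paper we ask whether they remain a complete set of
relations when $L_k$ is replaced by an associated graded module.

For the usual PBW filtration and any simple Lie algebra, a positive answer was
conjectured by E.~Feigin \cite{F}. In the language of vertex algebras this
property is called classical freeness \cite{EH}. It holds at all levels for
$\mathfrak{sl}_2$ (see \cite{F}, \cite{EH}) and for $\mathfrak{sp}_{2n}$
\cite{LS}, and at level one for $\mathfrak{sl}_n$ \cite{K}. Song and Zeng
showed that it fails for $E_8$ at level one (see \cite{K}). The orthogonal
algebras appear among the open directions listed in \cite{K}. There are also
degenerations in which the Lie algebra becomes nilpotent rather than abelian.
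The vacuum modules of $\widehat{\mathfrak{sp}}_{2n}$ are related in this way
to the principal subspaces for $\widehat{\mathfrak{sl}}_{2n+1}$ (see
\cite{FS}, \cite{S}). We construct a degeneration for the orthogonal
algebras which is two-step nilpotent and produces no new relations.

Fix an orthogonal decomposition $V=U\oplus W$ with $\dim U=4$, and set
$$
\g=\p\oplus\bb,\qquad \p=U\wedge V,\qquad \bb=\wedge^2W\simeq\so_{N-4}.
$$
The space $\p$ generates $\g$. Let $F_jL_k$ be the span of the vectors
$$
x_1[n_1]\cdots x_i[n_i]v\qquad(i\le j,\ x_1,\dots,x_i\in\p,\ n_1,\dots,n_i\in\Z).
$$
Denote by $\m$ the space $\p\oplus\bb$ with the following bracket: $\bb$ is
central, and the bracket of $x,y\in\p$ is the $\bb$-component of their bracket
in $\g$. The modes of $\bb$ raise the filtration by at most two, so that
$\gr L_k$ is a module over $\m\otimes\C[t,t^{-1}]$. Let $M$ be the module over
this Lie algebra induced from the trivial $\m\otimes\C[t]$-module $\C v$.
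Let $M_k$ be the largest quotient of $M$ on which \eqref{int} holds for all
long root vectors $x$ lying in $\p$. Our main result is the following.

\begin{thm}\label{main}
For all $N\ge5$ and $k\ge1$, the natural surjection $M_k\to\gr L_k$ is an
isomorphism. The map $\gr L_k\to(\gr L_1)^{\otimes k}$ induced by
$v\mapsto v^{\otimes k}$ is injective.
\end{thm}

For $N=5$ we have $\bb=0$, and Theorem \ref{main} gives the classical freeness
of $L_k(\mathfrak{sp}_4)$, known from \cite{LS}. For $N\ge6$ our filtration
differs from the usual one by the degree of $\bb$. We do not prove the
conjecture of \cite{F} itself for these $N$ (see Remark \ref{last}).

The proof also gives the character. Put $(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$.
For a partition $\la$ with $m_i$ parts equal to $i$, put
$$
(q)_\la=\prod_{i\ge1}(q)_{m_i},\qquad n(\la)=\sum_{i<j}\min(\la_i,\la_j).
$$
A {\it diagram} is a list $I=(I_1,\dots,I_n)$ of integer intervals
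$I_i=(p_i,r_i]=\{p_i+1,\dots,r_i\}$, $0\le p_i\le r_i$, which we call rows.
Number the rows so that $p_1\ge\dots\ge p_n$. For $b\in\Z^n$ with
$p_i\le b_i\le r_i$, let $I(b)$ be the diagram with rows $(p_i,b_i]$, and for
$i<j$ set
$$
\ve_{ij}(b)=\bigl|(b_i,r_i]\cap(b_j,r_j]\bigr|+\eta_{ij}(b),\qquad
\eta_{ij}(b)=\begin{cases}1&(b_i<b_j\le r_i);\\0&(\text{otherwise}).\end{cases}
$$
Define polynomials in $q$ with non-negative coefficients by
\begin{equation}\label{kappa}
\kappa_1(I)=q^{\sum_{i<j}|I_i\cap I_j|},\qquad
\kappa_d(I)=\sum_b q^{\sum_{i<j}\ve_{ij}(b)}\kappa_{d-1}(I(b)).
\end{equation}
For partitions $\la,\mu$ with parts at most $k$, let $I_\la$ be the diagram
with rows $(0,\la_i]$, and let $I_{\la,\mu}$ be obtained from it by adding the
rows $(k-\mu_j,k+\mu_j]$. Set
\begin{equation}\label{ferm}
\chi_k(s,q)=\sum_{\la,\mu,\nu}(sq)^{|\la|+|\mu|+|\nu|}q^{-n(\la)}\,
\frac{\kappa_{N-4}(I_\la)\,\kappa_2(I_{\la,\mu})\,\kappa_2(I_{\la,\nu})}
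{(q)_\la(q)_\mu(q)_\nu},
\end{equation}
where $\la,\mu,\nu$ run over the partitions with parts at most $k$.

\begin{thm}\label{char}
We have $\ch\gr L_k=\chi_k(s,q)$, where $s$ counts the filtration degree and
$q$ the conformal weight.
\end{thm}

Thus the rank enters only through one factor, and types $B$ and $D$ are given
by the same formula. For other combinatorial character formulas in classical
types, see \cite{BW}, \cite{RW}.

The proof goes as follows. We degenerate $M_k$ once more, to a module
$\bar M_k$, and realize the dual space $\bar M_k^*$ by rational functions.
We then
\begin{itemize}
\item[(i)] bound $\ch\bar M_k$ from above by $\chi_k$, using the Gordon
filtration of \cite{FS}, \cite{AKS};
\item[(ii)] check by a $q$-series computation that $\chi_1(1,q)$ is the
character of $L_1$;
\item[(iii)] show that products of $k$ level one functions attain the bound.
\end{itemize}
Our functions are vector valued, and the main point is to describe the graded
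pieces of the Gordon filtration. Since $\so_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$,
we have $U\wedge W=\C^2\otimes\C^2\otimes W$. Accordingly each piece is built
from a tensor product of three modules over a polynomial ring. We prove that
these modules are free and are spanned by products of alternating polynomials.

In Section 2, we recall two elementary lemmas behind the Gordon filtration.
In Section 3, we study the modules attached to diagrams. Steps (i), (ii) and
(iii) are carried out in Sections 4, 5 and 6, respectively. The two theorems
are proved at the end of Section 6.

All duals are restricted duals. An inequality between formal series is meant
coefficientwise. We write $a_+=\max(a,0)$, denote by $\la'$ the partition
conjugate to $\la$, and set $1/(q)_n=0$ for $n<0$.

\section{Symmetric polynomials and diagonals}
The facts in this section are standard in the theory of principal subspaces
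(see \cite{FS}, \cite{AKS}). We include the proofs. The polynomials are
allowed to depend on additional variables.

\begin{lem}\label{div}
{\rm(i)} Let $g$ be a symmetric polynomial in $c+d$ variables which vanishes
whenever $c+1$ of them coincide. If $c$ variables are set equal to $x$ and $d$
variables to $y$, the result is divisible by $(x-y)^{2d}$.

{\rm(ii)} Let $1\le r\le d$, and let $g(x;y_1,\dots,y_d)$ vanish whenever $r$
of the $y_j$ are equal to $x$. Then $g(x;y,\dots,y)$ is divisible by
$(x-y)^{d-r+1}$.
\end{lem}
\begin{proof}
(i) Differentiate $g$ along a diagonal where $c+1$ variables coincide. By
symmetry, the partial derivative in each of these variables vanishes there.
Hence $g(x,\dots,x,y_1,\dots,y_d)$ is divisible by $\prod_j(y_j-x)^2$.

(ii) Expand $g$ in the differences $y_j-x$. Every monomial which occurs
contains at least $d-r+1$ of them.
\end{proof}

\begin{lem}\label{01}
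Consider a matrix with entries $0,1$ whose row sums form a partition
$\tilde\la$, and whose non-zero column sums are the parts of $\la'$ in some
order. Then $\tilde\la\le\la$ lexicographically. If $\tilde\la=\la$, the ones
of the $i$-th row stand exactly in the columns with sum at least $i$.
\end{lem}
\begin{proof}
The first $i$ rows contain at most $\sum_l\min(i,\la'_l)=\la_1+\dots+\la_i$
ones. Equality for all $i$ forces the ones to the top of each column.
\end{proof}

\section{Products of alternants}
\subsection{The module of a diagram}
Let $I$ be a diagram with $n$ rows, $E$ a vector space of dimension $d\ge1$,
and $R=\C[z_1,\dots,z_n]$. We consider polynomials $F(z;x_1,\dots,x_n)$,
$x_i\in E$, which are homogeneous of degree $|I_i|$ in $x_i$. They form a free
$R$-module, graded by the degree in $z$. Let $K(I;E)$ be the submodule of those
$F$ which, for all $i<j$, vanish to order at least $|I_i\cap I_j|$ along
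$$
\Delta_{ij}=\{z_i=z_j,\ x_i=x_j\}.
$$

The sets $C_l=\{i\mid l\in I_i\}$ are the {\it columns} of $I$. An
{\it alternant} on a set $C$ is a polynomial in $(z_i,x_i)_{i\in C}$ which is
linear in each $x_i$ and skew-symmetric under permutations of the pairs
$(z_i,x_i)$. By a {\it product of alternants} we mean a product with one
alternant for each column. Such a product lies in $K(I;E)$, because an
alternant on $C$ vanishes on $\Delta_{ij}$ for $i,j\in C$.

We use the following obvious remark twice.
\begin{equation}\label{ord}
\parbox{0.85\textwidth}{A non-zero polynomial of degrees $c$ in $x_i$ and $c'$
in $x_j$ vanishes along $x_i=x_j$ to order at most $\min(c,c')$.}
\end{equation}

\begin{prop}\label{alt}
Suppose that $d\le2$, or that all $p_i$ are zero. Then $K(I;E)$ is a free
$R$-module of graded rank $\kappa_d(I)$, and it is generated by the products of
alternants.
\end{prop}
\begin{proof}
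We use induction on $d$. For $d=1$ the module is generated by
$\prod_ix_i^{|I_i|}\prod_{i<j}(z_i-z_j)^{|I_i\cap I_j|}$, which is a product of
Vandermonde alternants.

Let $d\ge2$, $E=E'\oplus\C$ and $x_i=(x_i',y_i)$. Write
$$
F=\sum_bF_b(z;x')\prod_iy_i^{r_i-b_i},
$$
where $b$ runs over the box $p_i\le b_i\le r_i$. Order the vectors $b$ first by
$\sum b_i^2$ and then lexicographically. Let $K_b$ be the set of the
coefficients $F_b$ of those $F\in K(I;E)$ for which $F_{\tilde b}=0$ for all
$\tilde b>b$. Define $A_b\subset K_b$ in the same way, using the $R$-span of the
products of alternants. Put $\Pi_b=\prod_{i<j}(z_i-z_j)^{\ve_{ij}(b)}$. In view
of \eqref{kappa}, it is enough to prove that
\begin{equation}\label{two}
K_b\subset\Pi_b\,K(I(b);E')\subset A_b.
\end{equation}

{\it The first inclusion.} Take $F$ as in the definition of $K_b$, and fix
$i<j$. The sum of the terms of $F$ whose indices differ from $b$ only at the
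places $i,j$ and have the same sum as $b$ is a homogeneous component of $F$.
It also vanishes to order at least $|I_i\cap I_j|$ along $\Delta_{ij}$. Let
$\rho$ be the number of such indices in the box which are smaller than $b$.
The terms have distinct degrees in $y_i$, so a polynomial of degree $\rho$ in
$y_i\partial/\partial y_i$ isolates the term with index $b$. Therefore $F_b$
vanishes along $\{z_i=z_j,\ x_i'=x_j'\}$ to order at least
$|I_i\cap I_j|-\rho$. We claim that this order is at least
\begin{equation}\label{need}
|I(b)_i\cap I(b)_j|+\ve_{ij}(b).
\end{equation}

Let $\alpha\le\beta$ be the numbers $b_i,b_j$. Then \eqref{need} equals
$$
|I_i\cap I_j|-|I_i\cap I_j\cap(\alpha,\beta]|+\eta_{ij}(b).
$$
If $\alpha=\beta$, then $\rho=\eta_{ij}(b)=0$ and the claim holds. Let
$\alpha<\beta$. Denote by $r$ the right end of the row carrying $\alpha$, and by
$p$ the left end of the row carrying $\beta$. Put
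$h_0=\min(\beta-\alpha,r-\alpha,\beta-p)$. The candidates for a smaller index
are obtained by replacing $(\alpha,\beta)$ with $(\alpha+h,\beta-h)$,
$1\le h\le h_0$. All of them are smaller than $b$, except for the transposition
$h=\beta-\alpha$ in the case $b_i<b_j$. Since $p_j\le p_i$, this exception
occurs precisely when $\eta_{ij}(b)=1$. Hence $\rho=h_0-\eta_{ij}(b)$. On the
other hand,
$$
|I_i\cap I_j\cap(\alpha,\beta]|=\min(h_0,r-p)_+ .
$$
This gives the claim if $r-p\ge h_0$. If $r-p<h_0$, then $\alpha<p$ and
$r<\beta$. In this case $I_i\cap I_j\subset(\alpha,\beta]$ and
$\eta_{ij}(b)=0$, so that \eqref{need} is zero.

It remains to see that $F_b$ is divisible by $(z_i-z_j)^{\ve_{ij}(b)}$. This
is clear if $\dim E'=1$. Suppose that all left ends are zero. Then
$|I(b)_i\cap I(b)_j|$ is the smaller of the degrees of $F_b$ in $x_i'$ and
$x_j'$. By \eqref{ord}, we can divide by $z_i-z_j$ as long as the order of
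vanishing exceeds this number. Each division lowers the order by one and does
not affect the other diagonals. The first inclusion follows.

{\it The second inclusion.} For $\tilde b$ in the box, let
$C_l(\tilde b)=\{i\mid p_i<l\le\tilde b_i\}$ be the columns of $I(\tilde b)$.
By induction, it suffices to treat $\Pi_b\prod_lG_l$, where $G_l$ is an
alternant for $E'$ on $C_l(b)$. Let $h_l$ be symmetric polynomials in
$|C_l(b)|$ variables. The shuffle sum
$$
\sum_{\substack{C_l=C'\sqcup C''\\|C'|=|C_l(b)|}}\pm\,h_l(z_{C'})\,
G_l(z_{C'};x'_{C'})\prod_{i\in C''}y_i
\prod_{\substack{i,j\in C''\\i<j}}(z_i-z_j)
$$
is an alternant on $C_l$. Multiply these sums over $l$. For a term of the
product, let $J_i\subset I_i$ be the set of those $l$ for which $i\in C'$. The
index of the term is given by $\tilde b_i=p_i+|J_i|$, and
$$
\sum_i(\tilde b_i^2-p_i^2)\le\sum_i\sum_{l\in J_i}(2l-1)
=\sum_l(2l-1)|C_l(b)|=\sum_i(b_i^2-p_i^2).
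$$
Equality holds only if $J_i=(p_i,\tilde b_i]$ for all $i$. In this case
$\tilde b$ belongs to the set
$$
O=\{\tilde b\mid |C_l(\tilde b)|=|C_l(b)|\text{ for all }l\},
$$
and it determines the term.

Let $\mathcal H$ be the $R$-algebra of functions $O\to R$ generated by the
functions $\tilde b\mapsto h_l(z_{C_l(\tilde b)})$. Taking $R$-linear
combinations, we obtain for each $H\in\mathcal H$ an element of the span of the
products of alternants with the following properties. Its coefficients with
index $\tilde b>b$, $\tilde b\notin O$, vanish. For $\tilde b\in O$ the
coefficient is a multiple of $H(\tilde b)$. The coefficient with index $b$ is
$$
\pm H(b)\prod_lG_l\prod_{i<j}(z_i-z_j)^{|(b_i,r_i]\cap(b_j,r_j]|}.
$$
So we need $H\in\mathcal H$ which vanishes at all $\tilde b>b$ and satisfies
$H(b)=\prod_{i<j}(z_i-z_j)^{\eta_{ij}(b)}$.

The set $\{j\mid\tilde b_j\ge l\}$ is the disjoint union of $C_l(\tilde b)$ and
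$\{j\mid p_j\ge l\}$. Hence the monic polynomial
$\prod_{\tilde b_j=l}(u-z_j)$ has constant degree on $O$, and its coefficients
lie in $\mathcal H$. Divide it with remainder by the fixed polynomial
$\prod_{j<i,\,b_j=l}(u-z_j)$, and denote the quotient by $Q_{i,l}(u)$. Set
$$
H=\prod_i\prod_{l=b_i+1}^{r_i}Q_{i,l}(z_i).
$$
At $b$ we have $Q_{i,l}(z_i)=\prod_{j>i,\,b_j=l}(z_i-z_j)$, which gives the
required value. Let $\tilde b\in O$, $\tilde b>b$, and let $i$ be the first
place where they differ. Then $l=\tilde b_i$ lies in $(b_i,r_i]$, the division
defining $Q_{i,l}$ is exact at $\tilde b$, and $Q_{i,l}(z_i)=0$. The
proposition is proved.
\end{proof}

\begin{rem}
For $I=I_\la$, recursion \eqref{kappa} is a form of the known formula for
modified Hall--Littlewood polynomials \cite{Ki}, and the module is closely
related to the fusion product of symmetric powers \cite{FL}. The generation by
alternants is reminiscent of Haiman's theorem on powers of the diagonal ideal
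\cite{H}. We do not use these results.
\end{rem}

\subsection{Tensor products}
Let $I^1,I^2,I^3$ be diagrams whose rows are labeled by the same set, and let
$E^1,E^2,E^3$ be vector spaces. Assume that Proposition \ref{alt} applies to
each $K^a=K(I^a;E^a)$. Put $d^a_{ij}=|I^a_i\cap I^a_j|$.

\begin{lem}\label{tensor}
Suppose that for every pair $i\ne j$ one of the following holds:
\begin{itemize}
\item[(a)] in each diagram, one of the rows $i,j$ contains the other;
\item[(b)] in two of the diagrams, one of the rows $i,j$ is empty.
\end{itemize}
Let $F(z;x^1,x^2,x^3)$ be a polynomial, homogeneous of degree $|I^a_i|$ in
$x^a_i\in E^a$. If for all $i\neq j$ it vanishes to order at least
$\sum_ad^a_{ij}$ along $\{z_i=z_j,\ x^a_i=x^a_j\ (a=1,2,3)\}$, then
$F\in K^1\otimes_RK^2\otimes_RK^3$.
\end{lem}
\begin{proof}
The tensor product is a free submodule of full rank in the module of all
polynomials of the given degrees. It is therefore the intersection of its
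localizations at the primes of height one. Only the primes $(z_i-z_j)$ impose a
condition, and at such a prime only the diagonal $\Delta_{ij}$ matters.

For each $a$, choose a basis of the polynomials in $x^a$ of the given degrees
which is adapted to the order of vanishing along $x^a_i=x^a_j$. A product
$g_1g_2g_3$ of basis elements of orders $o_1,o_2,o_3$ has order $\sum o_a$, and
these products again form an adapted basis. Locally, the polynomials satisfying
the hypothesis are spanned by
$$
(z_i-z_j)^{(\sum_a(d^a_{ij}-o_a))_+}g_1g_2g_3,
$$
while the tensor product is spanned by the same expressions with the exponent
$\sum_a(d^a_{ij}-o_a)_+$. By \eqref{ord}, all three differences $d^a_{ij}-o_a$
are non-negative in case (a), and two of them are zero in case (b). So the
exponents agree.
\end{proof}

\subsection{The spaces $\K_\La$}
Let $\La=(\la,\mu,\nu)$ be a triple of partitions with parts at most $k$. We
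call the parts of $\la$, $\mu$ and $\nu$ the {\it clusters} of types $a$, $e$
and $f$. Let $R$ be the polynomial ring with one variable $z_i$ for each
cluster, and let $S,T$ be two-dimensional spaces. Completing the diagrams by
empty rows, we form the module
$$
K_\La=K(I_{\la,\mu};S)\otimes_RK(I_{\la,\nu};T)\otimes_RK(I_\la;W).
$$
Lemma \ref{tensor} applies to it: two clusters of the same type fall under (a),
and two clusters of different types fall under (b). The required orders of
vanishing are
\begin{equation}\label{orders}
\begin{array}{lll}
aa:\ 3\min(\la_i,\la_j),\quad&ee:\ 2\min(\mu_i,\mu_j),\quad&ff:\ 2\min(\nu_i,\nu_j),\\[2pt]
ae:\ (\la_i+\mu_j-k)_+,&af:\ (\la_i+\nu_j-k)_+,&ef:\ 0.
\end{array}
\end{equation}

For $1\le l\le k$, define the $l$-th {\it layer} to consist of the clusters
$$
A_l=\{i\mid\la_i\ge l\},\qquad B_l=\{j\mid\mu_j\ge k+1-l\},\qquad
B'_l=\{j\mid\nu_j\ge k+1-l\}.
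$$
The columns of the three diagrams split into $k$ groups of five:
\begin{equation}\label{five}
A_l\sqcup B_l,\ B_l\ \text{ for }S;\qquad
A_l\sqcup B'_l,\ B'_l\ \text{ for }T;\qquad A_l\ \text{ for }W.
\end{equation}
Indeed, $A_l\sqcup B_l$ and $B_l$ are the columns $l$ and $2k+1-l$ of
$I_{\la,\mu}$. Let $D_\la=\prod_{i<j}(z_i-z_j)^{\min(\la_i,\la_j)}$ be the
product of the Vandermonde determinants of the sets $A_l$. Let $\Sigma$ be the
group of permutations of the clusters preserving type and size, and set
$$
\K_\La=(D_\la^{-1}K_\La)^\Sigma.
$$

\begin{lem}\label{KL}
The space $\K_\La$ is spanned over $\C$ by the functions $P/D_\la$, where $P$
is a product of alternants on the columns \eqref{five}. Its Hilbert series
with respect to the degree in $z$ is
$$
q^{-n(\la)}\frac{\kappa_{N-4}(I_\la)\,\kappa_2(I_{\la,\mu})\,\kappa_2(I_{\la,\nu})}
{(q)_\la(q)_\mu(q)_\nu}.
$$
\end{lem}
\begin{proof}
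A cluster of size $c$ lies in $3c$ columns if it has type $a$, and in $2c$
columns otherwise. Hence each $P/D_\la$ is $\Sigma$-invariant. By Proposition
\ref{alt} and the graded Nakayama lemma, some of these functions form a
homogeneous $R$-basis of $D_\la^{-1}K_\La$. They then form an $R^\Sigma$-basis
of $\K_\La$, which gives the series. The ring $R^\Sigma$ is generated by the
symmetric polynomials in the variables of the sets $A_l$, $B_l$, $B'_l$, and
these can be absorbed into the alternants.
\end{proof}

\section{The upper estimate}
\subsection{Leading terms of the relations}
Write $U=S\otimes T$, where $S$ and $T$ carry symplectic forms and
$(\sigma\otimes\tau,\sigma'\otimes\tau')=\br{\sigma,\sigma'}\br{\tau,\tau'}$.
For $w\in W$ and $\br{\sigma,\sigma'}=\br{\tau,\tau'}=1$, set
$$
a_{\sigma,\tau,w}=(\sigma\otimes\tau)\wedge w,\quad
e_\sigma=(\sigma\otimes\tau)\wedge(\sigma\otimes\tau'),\quad
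f_\tau=(\sigma\otimes\tau)\wedge(\sigma'\otimes\tau).
$$
The element $e_\sigma$ depends only on $\sigma$ and is quadratic in it, and
similarly for $f_\tau$. They span the two summands of
$\wedge^2U=\operatorname{Sym}^2S\oplus\operatorname{Sym}^2T$. With a suitable
normalization, the only non-zero brackets in $\m$ are
\begin{equation}\label{bracket}
[a_{\sigma_1,\tau_1,w_1},a_{\sigma_2,\tau_2,w_2}]
=\br{\sigma_1,\sigma_2}\br{\tau_1,\tau_2}\,w_1\wedge w_2.
\end{equation}
Thus $\m$ and $M$ are graded by triples $(n,m,m')$, with $a$, $e$, $f$ and $\bb$
in degrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(2,0,0)$. The variable $s$
counts $n+m+m'$.

Let $\bar M_k$ be the largest quotient of $M$ on which
\begin{equation}\label{rel}
a_{\sigma,\tau,w}(z)^{k+1-j}e_\sigma(z)^j=0,\qquad
a_{\sigma,\tau,w}(z)^{k+1-j}f_\tau(z)^j=0\qquad(0\le j\le k+1)
\end{equation}
for all $\sigma,\tau,w$. The modes occurring in each of these products commute.
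We regard $M_k^*$ and $\bar M_k^*$ as subspaces of $M^*$. For $\xi\in M^*$, let
$\ini\xi$ be its non-zero component with the largest value of $m+m'$. For a
subspace $G\subset M^*$ graded by $s$ and $q$, let $\ini G$ be the span of
$\ini\xi$ for homogeneous $\xi\in G$. We have $\ch\ini G=\ch G$.

\begin{lem}\label{lead}
We have $\ini M_k^*\subset\bar M_k^*$.
\end{lem}
\begin{proof}
For $c\ne0$, the vector
$c\,\sigma\otimes\tau'+w+\frac{(w,w)}{2c}\,\sigma'\otimes\tau$ is isotropic and
orthogonal to $\sigma\otimes\tau$. Hence
$$
x=c\,e_\sigma+a_{\sigma,\tau,w}+\frac{(w,w)}{2c}f_\tau
$$
is a long root vector in $\p$. Let $(w,w)\ne0$, and take the coefficient of
$c^j$ or $c^{-j}$ in $x(z)^{k+1}$. Up to a non-zero factor, it is one of the
expressions \eqref{rel} plus terms with larger $m+m'$. Therefore, if $\xi$
vanishes on the kernel of $M\to M_k$, then $\ini\xi$ vanishes on the submodule
generated by the images of the modes of \eqref{rel}. The case $(w,w)=0$ follows
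by continuity.
\end{proof}

\subsection{Functional realization}
Let $\xi\in M^*$ have degree $(n,m,m')$. Take $n$ points of type $a$, $m$ points
of type $e$ and $m'$ points of type $f$, and set
$$
F_\xi=\xi\Bigl(\prod_ia_{\sigma_i,\tau_i,w_i}(z_i)
\prod_je_{\sigma_j}(z_j)\prod_lf_{\tau_l}(z_l)\,v\Bigr).
$$
Since $\p$ generates $\m$, the series $F_\xi$ determines $\xi$. Moving the
non-negative modes to the right by \eqref{bracket}, we find that it is the
expansion of a rational function of the form
\begin{equation}\label{wick}
F_\xi=\sum_\pi P_\pi\prod_{\{i<j\}\in\pi}c_{ij},\qquad
c_{ij}=\frac{\br{\sigma_i,\sigma_j}\br{\tau_i,\tau_j}}{z_i-z_j}.
\end{equation}
Here $\pi$ runs over the sets of disjoint pairs of points of type $a$, and the
$P_\pi$ are polynomials. By locality of the currents, this function is
symmetric in the points of each type.

To {\it merge} a set of points means to equate first their vector arguments and
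then their coordinates $z_i$. The first step kills the factors $c_{ij}$ inside
the set, so the operation is well defined. If $\xi\in\bar M_k^*$, then by
\eqref{rel} we get zero on merging $k+1$ points of types $a,e$, or $k+1$ points
of types $a,f$.

Given polynomial maps $\sigma(z),\tau(z),w(z)$ from $\C$ to $S,T,W$, we denote
by $F^\sharp$ the result of substituting $\sigma_i=\sigma(z_i)$,
$\tau_i=\tau(z_i)$, $w_i=w(z_i)$ in $F$. We call it a {\it specialization}
of $F$.

\begin{lem}\label{spec}
{\rm(i)} Every specialization $F_\xi^\sharp$ is a polynomial, symmetric in the
variables of each type. Its restriction to a diagonal is the specialization of
the function obtained from $F_\xi$ by merging the corresponding points.

{\rm(ii)} Let $\Phi(z;\sigma,\tau,w)$ be a polynomial. If all its
specializations are divisible by $(z_i-z_j)^d$, then $\Phi$ vanishes to order at
least $d$ along the locus where all arguments of the points $i$ and $j$ agree.
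\end{lem}
\begin{proof}
The specialization of $c_{ij}$ is a polynomial divisible by $z_i-z_j$. So (i)
follows from \eqref{wick}.

For (ii), take a point of the locus at which $z_i=z_j$ is the only coincidence
among the coordinates. By interpolation, we can choose maps
$\sigma(z),\tau(z),w(z)$ with the required values and with arbitrary first
derivatives at $z_i$. Varying $z_j$, we get a curve through this point on which
$\Phi$ vanishes to order at least $d$. The tangent vectors of these curves give
a dense set of normal directions, and the assertion follows.
\end{proof}

\subsection{The Gordon filtration}
Fix $(n,m,m')$, and order the triples of partitions $\La=(\la,\mu,\nu)$ of these
numbers lexicographically. Let $\varphi_\La(\xi)$ be the function obtained from
$F_\xi$ by merging the points of types $a,e,f$ into clusters of sizes $\la_i$,
$\mu_j$, $\nu_l$. In the component of degree $(n,m,m')$ of $\bar M_k^*$ consider
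the subspaces
$$
\Gamma_\La=\{\xi\mid\varphi_{\tilde\La}(\xi)=0\text{ for all }\tilde\La>\La\}.
$$
For the smallest $\La$ we have $\varphi_\La(\xi)=F_\xi$. Hence the graded pieces
of this filtration are the spaces $\varphi_\La(\Gamma_\La)$. They vanish if
$\La$ has a part greater than $k$.

\begin{prop}\label{upper}
If all parts of $\La$ are at most $k$, then
$\varphi_\La(\Gamma_\La)\subset\K_\La$.
\end{prop}
\begin{proof}
Let $\xi\in\Gamma_\La$. At most $\min(\la_i,\la_j)$ pairs of a set $\pi$ in
\eqref{wick} can join the clusters $i$ and $j$. So
$\Phi=D_\la\varphi_\La(\xi)$ is a polynomial. Its degrees in the vector
arguments are the lengths of the rows of $I_{\la,\mu}$, $I_{\la,\nu}$ and
$I_\la$.

Consider a specialization $F_\xi^\sharp$. Take two clusters of the same type, of
sizes $c\ge d$. Replacing the parts $c,d$ by $c+1$ and $d-1$ parts equal to $1$
makes $\La$ larger. By Lemmas \ref{spec}(i) and \ref{div}(i),
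$\varphi_\La(\xi)^\sharp$ is divisible by $(z_i-z_j)^{2d}$.

Next take a cluster of type $a$ and size $c$, and a cluster of type $e$ or $f$
and size $d$, with $c+d>k$. Split the second cluster into single points. The
specialization vanishes whenever $k+1-c$ of them are placed at the first
cluster. By Lemma \ref{div}(ii), $\varphi_\La(\xi)^\sharp$ is divisible by
$(z_i-z_j)^{c+d-k}$.

Now Lemma \ref{spec}(ii) shows that $\Phi$ vanishes at least to the orders
\eqref{orders}. By Lemma \ref{tensor}, $\Phi\in K_\La$. Finally,
$\varphi_\La(\xi)$ is $\Sigma$-invariant, because $F_\xi$ is symmetric.
\end{proof}

The conformal weight of $\xi$ exceeds the degree of $F_\xi$ in $z$ by $n+m+m'$.
Together with Lemma \ref{KL}, this gives the following.

\begin{cor}\label{ineq}
We have $\ch\bar M_k\le\chi_k(s,q)$. Equality holds if and only if
$\varphi_\La(\Gamma_\La)=\K_\La$ for all $\La$ with parts at most $k$.
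\end{cor}

\section{The case of level one}
The module $L_1$ is the even part of the Fock space of $N$ neutral fermions
\cite{Fr}. So its $q$-character is the part of $(-q^{1/2})_\infty^N$ with integer
powers of $q$. In this section we compare it with \eqref{ferm}. Set
$$
\theta_n=\frac1{(q)_\infty}\sum_{j\in\Z}q^{(j+n/2)^2}.
$$
This series depends only on the parity of $n$. We need two limiting cases of
the $q$-Vandermonde sum (see \cite{A}), valid for $L\ge0$ and $j\in\Z$:
\begin{equation}\label{durfee}
\sum_{\gamma\ge0}\qb{L}{\gamma}\frac{q^{\gamma(\gamma+j)}}{(q)_{\gamma+j}}
=\frac1{(q)_{L+j}},\qquad
\sum_{\beta\ge0}\frac{q^{\beta(\beta+j)}}{(q)_\beta(q)_{\beta+j}}=\frac1{(q)_\infty}.
\end{equation}

\begin{lem}\label{theta}
For $k=1$ and $n\ge0$ we have
$$
\sum_{m\ge0}\frac{q^m\kappa_2(I_{(1^n),(1^m)})}{(q)_m}=q^{n(n-2)/4}\theta_n.
$$
\end{lem}
\begin{proof}
The diagram has $n$ rows $(0,1]$ and $m$ rows $(0,2]$. Consider the vectors $b$
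in \eqref{kappa} with $\alpha$ entries equal to $2$ and $\gamma$ entries equal
to $0$, and put $\beta=m-\alpha$. The sum of the $\eta_{ij}(b)$ counts the pairs
$i<j$ of long rows with $b_i<b_j=2$, and the pairs $i<j$ with $b_i=0$, $b_j=1$.
Hence these vectors contribute
$$
q^{\binom\alpha2+\binom\beta2+\binom\gamma2+\binom{n+m-\gamma}2}
\qb{m}{\alpha}\qb{n+\beta}{\gamma}.
$$
With $\alpha=\gamma+j$, the left hand side of the lemma becomes
$$
\sum_{j\in\Z}q^{\binom{j+1}2+\binom{n+j}2}
\sum_{\beta\ge0}\frac{q^{\beta(\beta+n+j)}}{(q)_\beta}
\sum_{\gamma\ge0}\qb{n+\beta}{\gamma}\frac{q^{\gamma(\gamma+j)}}{(q)_{\gamma+j}}.
$$
By \eqref{durfee}, the sum over $\gamma$ and $\beta$ equals $1/(q)_\infty$. It
remains to note that $\binom{j+1}2+\binom{n+j}2=(j+n/2)^2+n(n-2)/4$.
\end{proof}

\begin{prop}\label{one}
The series $\chi_1(1,q)$ is the $q$-character of $L_1$.
\end{prop}
\begin{proof}
Put $g_n=\kappa_{N-4}(I_{(1^n)})/(q)_n$. Recursion \eqref{kappa} reads
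$\kappa_d(I_{(1^n)})=\sum_\gamma q^{\binom\gamma2}\qb{n}{\gamma}\kappa_{d-1}(I_{(1^{n-\gamma})})$.
By Euler's identity, $\sum_ng_nu^n=(-u)_\infty^{N-4}$. Lemma \ref{theta} gives
$$
\chi_1(1,q)=\sum_{n\ge0}q^{n-\binom n2+n(n-2)/2}g_n\theta_n^2
=\sum_{n\ge0}q^{n/2}g_n\theta_n^2.
$$
By the Jacobi triple product identity,
$$
(-q^{1/2})_\infty^4=\frac1{(q)_\infty^2}\sum_{i,j\in\Z}q^{(i+j)^2/4+(i-j)^2/4}
=\theta_0^2+\theta_1^2.
$$
Here $\theta_0^2$ is the part with integer powers of $q$. Therefore
$\chi_1(1,q)$ is the part of $(-q^{1/2})_\infty^{N-4}(-q^{1/2})_\infty^4$ with
integer powers of $q$.
\end{proof}

Set $G_k=(\gr L_k)^*$. The surjection $M_k\to\gr L_k$ identifies it with a
subspace of $M_k^*$.

\begin{cor}\label{cor1}
We have $\ini G_1=\bar M_1^*$. The map $\xi\mapsto F_\xi$ is an isomorphism from
the component of degree $(n,m,m')$ of $\bar M_1^*$ onto the level one space
$\K_{((1^n),(1^m),(1^{m'}))}$.
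\end{cor}
\begin{proof}
By Lemma \ref{lead} and Corollary \ref{ineq},
$\ch G_1\le\ch\bar M_1\le\chi_1(s,q)$. By Proposition \ref{one}, the two ends
agree at $s=1$. So both inequalities are equalities.
\end{proof}

\section{The lower estimate}
\subsection{Products of level one functions}
The homomorphism $M\to M\otimes M$, $v\mapsto v\otimes v$, makes $M^*$ a
commutative algebra, compatibly with all the gradings. For a subspace
$G\subset M^*$, let $G^k$ be the span of the products of $k$ elements of $G$.
The function $F_{\xi_1\cdots\xi_k}$ is the sum of the products
$F_{\xi_1}\cdots F_{\xi_k}$ over all ways of distributing the points among the
$k$ factors.

\begin{prop}\label{lower}
We have $\bar M_k^*=(\bar M_1^*)^k$ and $\ch\bar M_k=\chi_k(s,q)$.
\end{prop}
\begin{proof}
The relations \eqref{rel} hold on $\bar M_1^{\otimes k}$, since two of the $k+1$
currents must act on the same factor. Hence $(\bar M_1^*)^k\subset\bar M_k^*$.
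By Proposition \ref{upper} and Corollary \ref{ineq}, it is enough to show that
$$
\K_\La\subset\varphi_\La\bigl(\Gamma_\La\cap(\bar M_1^*)^k\bigr)
$$
for every $\La$ with parts at most $k$.

Take a function $P/D_\la$ as in Lemma \ref{KL}. According to \eqref{five}, it
is a product $\Psi_1\cdots\Psi_k$, where $\Psi_l$ is a product of five
alternants on the $l$-th layer divided by the Vandermonde determinant of $A_l$.
By Lemma \ref{KL} for level one and Corollary \ref{cor1}, we have
$\Psi_l=F_{\xi_l}$ for some $\xi_l\in\bar M_1^*$ of degree
$(\la'_l,\mu'_{k+1-l},\nu'_{k+1-l})$.

Put $\xi=\xi_1\cdots\xi_k$ and consider $\varphi_{\tilde\La}(\xi)$. A
distribution of the points contributes zero if two points of one cluster go to
the same factor. Any other distribution gives, for each of the three types, a
matrix with entries $0,1$ whose rows are the clusters and whose columns are the
factors. By Lemma \ref{01}, there is no such distribution for $\tilde\La>\La$.
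Thus $\xi\in\Gamma_\La$. For $\tilde\La=\La$, the same lemma shows that the
$l$-th factor receives one point from each cluster of the $l$-th layer.
Therefore
$$
\varphi_\La(\xi)=\prod_i\la_i!\prod_j\mu_j!\prod_l\nu_l!\cdot\Psi_1\cdots\Psi_k.
$$
The proposition is proved.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{char}}
The embedding $L_k\to L_1^{\otimes k}$, $v\mapsto v^{\otimes k}$, respects the
filtrations. It induces a homomorphism $\gr L_k\to(\gr L_1)^{\otimes k}$, and
the image of the dual map is $G_1^k$. In particular,
$G_1^k\subset G_k\subset M_k^*$. If a product $\ini\xi_1\cdots\ini\xi_k$ is
non-zero, it equals $\ini(\xi_1\cdots\xi_k)$. Using Proposition \ref{lower},
Corollary \ref{cor1} and Lemma \ref{lead}, we obtain
$$
\bar M_k^*=(\bar M_1^*)^k=(\ini G_1)^k\subset\ini(G_1^k)\subset\ini G_k
\subset\ini M_k^*\subset\bar M_k^*.
$$
All these spaces coincide. Since taking leading terms preserves characters, we
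conclude that
$$
G_1^k=G_k=M_k^*,\qquad \ch G_k=\chi_k(s,q).
$$
The equality $G_k=M_k^*$ is the first statement of Theorem \ref{main}, and
$G_1^k=G_k$ is the second. The last equality is Theorem \ref{char}.
\qed

\begin{cor}
The graded algebra $\bigoplus_{k\ge0}(\gr L_k)^*$ is generated by its component
of level one. The maps $\gr L_{k+l}\to\gr L_k\otimes\gr L_l$ are injective.
\end{cor}

\begin{rem}\label{last}
For the usual PBW filtration, the currents of $\bb$ are independent generators
rather than residues at the poles in \eqref{wick}. For $N\ge6$, the condition
that these poles be absent does not split over the three tensor factors of
$K_\La$. This is why our argument does not decide whether $L_k(\so_N)$ is
classically free.
\end{rem}

\end{document}
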